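\documentclass[twocolumn]{revtex4}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Optimal spatial organization of the diffusivity in random search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the efficiency $\mathcal{E}=\langle 1/t\rangle$ of a one-dimensional random search depends on the diffusivity profile $D(x)$, for any value of the parameter $A$ that selects the interpretation of the noise. In the Stratonovich case ($A=1$), the efficiency is known to take a value $\mathcal{E}_S$ that ignores the order in which the diffusivities are met. For arbitrary $A$, we prove two-sided bounds that reduce to this value at $A=1$. The upper one, $\mathcal{E}\le\mathcal{E}_S[1+\frac14|1-A|\ln(D_{\max}/D_{\min})]$, has optimal constants. We then ask how a given distribution of diffusivities should be ordered between the target and the starting point, the medium beyond being uniform. We prove that every ordering is matched or beaten by a unimodal one, for all values of the Laplace variable at once, so that a unimodal profile maximizes $\mathcal{E}$. For each value of the Laplace variable we find the optimum explicitly: a monotonic stretch followed by a symmetric fold. We also determine when the fold is absent, and show that monotonic ordering can fail to maximize $\mathcal{E}$.
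\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A searcher moving through a crowded cell, a stratified material or a patchy habitat has a mobility that depends on where it is. A minimal model of this situation is
\begin{equation}
\dot x=\sqrt{2D(x)}\,\eta(t),
\end{equation}
with $\eta$ a unit white noise. The noise is multiplicative and needs a prescription. As in Ref.~\cite{dosSantos}, we label prescriptions by a real number $A$, equal to $2$ for It\^o, $1$ for Stratonovich and $0$ for H\"anggi-Klimontovich. With an absorbing target at the origin, the survival probability obeys
\begin{equation}\label{eq:back}
\partial_tQ=D^{A/2}\,\partial_x\big(D^{1-A/2}\,\partial_xQ\big),
\end{equation}
with $Q(0,t)=0$ and $Q(x,0)=1$. For a start at $x_0>0$, the first-passage time distribution (FPTD) is $\wp(t)=-\partial_tQ(x_0,t)$. Its mean diverges on the half-line, and performance is measured by the efficiency~\cite{Palyulin}
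\begin{equation}\label{eq:eff}
\mathcal{E}=\langle 1/t\rangle=\int_0^\infty\widetilde\wp(s)\,ds ,
\end{equation}
where $\widetilde\wp(s)=\langle e^{-st}\rangle$. This transform is also of direct interest. It is the probability of success of a searcher that dies at rate $s$, and $(1/\widetilde\wp-1)/s$ is the mean search time under resetting to $x_0$ at rate $s$~\cite{Reuveni}.

Dos Santos, Menon and Anteneodo~\cite{dosSantos} showed that, for $A=1$ and any profile, the efficiency equals
\begin{equation}\label{eq:ES}
\mathcal{E}_S=\frac{2}{\ell^2},\qquad \ell=\int_0^{x_0}\frac{dx}{\sqrt{D(x)}} .
\end{equation}
It is thus unchanged by shuffling the profile in $(0,x_0)$, and never exceeds the homogeneous value $\mathcal{E}_H=2D_0/x_0^2$, where $D_0$ is the mean of $D$ in that interval. For $A\ne1$ they solved the power-law case, and found by simulation that both properties are lost.

In a bounded interval, the mean first-passage time (MFPT) is known for all $A$ and $D(x)$, but $\mathcal{E}$ was obtained for $A\neq1$ only for special shapes~\cite{Menon23}. Other works treat resetting~\cite{Menon24}, step profiles~\cite{Godec,Vaccario}, and small or weakly reactive targets~\cite{Tung}. Recently, Menon~\cite{Menon26} minimized the MFPT in confinement at fixed mean diffusivity. In one dimension, for a start at the reflecting wall, the optimum is monotonic. Optimal orderings have also been found in related problems: for the lowest frequency of a string~\cite{Beesack}, for continuants~\cite{Motzkin,Ramharter}, and for the mean escape time or speed of walks with permuted transition probabilities~\cite{Cassel,Holmes,Raposo}. To our knowledge, two questions raised by Eq.~(\ref{eq:ES}) remain open for $A\ne1$: how far $\mathcal{E}$ can depart from $\mathcal{E}_S$, and which spatial organization of given diffusivities is best. These are the questions we address.

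In Sec.~\ref{sec:bounds} we bound the efficiency for arbitrary $A$ and $D(x)$ (Result~1). In Sec.~\ref{sec:order} we prove that the best ordering is unimodal (Result~2), find it explicitly for each $s$ (Result~3), and work out examples. Section~\ref{sec:final} contains final remarks, and the longer steps of the proofs are in the appendices.

\section{Random search in media with arbitrary diffusivity under different prescriptions}\label{sec:bounds}

\subsection{First-passage time distribution}

Throughout, $D(x)$ is measurable and lies between two positive constants. It may jump, Eq.~(\ref{eq:back}) being read with $Q$ and $D^{1-A/2}\partial_xQ$ continuous. Suprema and infima ignore null sets. We introduce
\begin{equation}
y=\int_0^x\frac{dx'}{\sqrt{D(x')}},\qquad w=D^{(1-A)/2}.
\end{equation}
The searcher starts at $y=\ell$, and the operator in Eq.~(\ref{eq:back}) becomes $w^{-1}\partial_y w\,\partial_y$. The prescription now enters only through $w(y)$, and the Stratonovich case is $w\equiv1$.

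As a function of the starting point, $\langle e^{-st}\rangle$ is the positive decreasing solution $\phi$ of $(w\phi')'=sw\phi$ with $\phi(0)=1$~\cite{ItoMcKean}. We set $k=\sqrt s>0$, $u_R=\phi/\phi(\ell)$ and $v_R=-wu_R'/k$, so that
\begin{equation}\label{eq:R}
u_R'=-kv_R/w,\qquad v_R'=-kwu_R .
\end{equation}
We also need the solution that starts at the target,
\begin{equation}\label{eq:L}
u_L'=kv_L/w,\qquad v_L'=kwu_L,
\end{equation}
with $u_L(0)=0$ and $v_L(0)=1$. All four functions are nonnegative. The combination
\begin{equation}\label{eq:F}
F=v_Lu_R+u_Lv_R
\end{equation}
has zero derivative, and its value at $y=0$ shows that $\widetilde\wp(s)=1/F$.

In the language of layered media, $Z_R=v_R/u_R$ and $Z_L=v_L/u_L$ are impedances. They obey
\begin{equation}\label{eq:ric}
Z_R'=k\Big(\frac{Z_R^2}{w}-w\Big),\qquad Z_L'=k\Big(w-\frac{Z_L^2}{w}\Big).
\end{equation}
At every point,
\begin{equation}\label{eq:range}
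\inf_{y'>y}w(y')\le Z_R(y)\le\sup_{y'>y}w(y').
\end{equation}
Indeed, by Eq.~(\ref{eq:ric}) a larger value would blow up at finite $y$, and a smaller one would turn negative. Neither is possible, since $\phi$ is positive and decreasing.

\subsection{Search efficiency}

Let $M_\pm=\int_0^\ell w^{\pm1}dy$ and define
\begin{gather}
\ell_*^2=M_+M_-=\int_0^{x_0}\!D^{-A/2}dx\int_0^{x_0}\!D^{A/2-1}dx,\\
\Lambda_+=\ln\frac{\sup_{y>0}w}{\inf_{y>\ell}w},\qquad
\Lambda_-=\ln\frac{\sup_{y>\ell}w}{\inf_{y>0}w}.
\end{gather}
Writing $Z=Z_R$, we consider
\begin{align}
g&=\ln\frac{u_R(0)}{u_R(\ell)}=k\int_0^\ell\frac Zw\,dy,\\
\bar g&=\ln\frac{v_R(0)}{v_R(\ell)}=k\int_0^\ell\frac wZ\,dy .
\end{align}
Then $\widetilde\wp=e^{-g}$ and, by Eq.~(\ref{eq:range}), $\bar g-g=\ln[Z(0)/Z(\ell)]$ lies between $-\Lambda_-$ and $\Lambda_+$. The Cauchy-Schwarz inequality gives $g\bar g\ge s\ell^2$. Hence $g(g+\Lambda_+)\ge s\ell^2$, that is,
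\begin{equation}\label{eq:IG}
\widetilde\wp(s)\le\exp\Big(\tfrac12\Lambda_+-\sqrt{\tfrac14\Lambda_+^2+s\ell^2}\Big).
\end{equation}
The right-hand side is the transform of the inverse Gaussian law for a uniform drift $\Lambda_+/\ell$ toward the target. Substituting $s\ell^2=z(z+\Lambda_+)$, we find that its integral over $s$ is $(2+\Lambda_+)/\ell^2$.

In the other direction, the same inequality and Eq.~(\ref{eq:ric}) give
\begin{align*}
g^2&\le sM_-\!\int_0^\ell\!\frac{Z^2}{w}dy=s\ell_*^2+kM_-[Z(\ell)-Z(0)],\\
\bar g^2&\le sM_+\!\int_0^\ell\!\frac{w}{Z^2}dy=s\ell_*^2+kM_+\Big[\frac1{Z(\ell)}-\frac1{Z(0)}\Big].
\end{align*}
The two brackets cannot both be positive. Thus $\min(g,\bar g)\le k\ell_*$, and so $g\le k\ell_*+\Lambda_-$. Integrating over $s$, we obtain the following.

\medskip
\noindent\textbf{Result 1.} \emph{For every $A$ and every profile,}
\begin{equation}\label{eq:bounds}
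\frac{2\,e^{-\Lambda_-}}{\ell_*^2}\;\le\;\mathcal{E}\;\le\;\frac{2+\Lambda_+}{\ell^2}.
\end{equation}

At $A=1$ both sides equal $\mathcal{E}_S$, and Eq.~(\ref{eq:ES}) is recovered. In general, the upper bound implies
\begin{equation}\label{eq:log}
\mathcal{E}\le\mathcal{E}_S\Big[1+\frac{|1-A|}{4}\ln\frac{D_{\max}}{D_{\min}}\Big],
\end{equation}
with the extremes taken over the half-line. Since $\mathcal{E}_S\le\mathcal{E}_H$, this extends the comparison with the homogeneous medium to all prescriptions. The gain allowed by heterogeneity is at most logarithmic in the contrast.

Neither constant in $2+\Lambda_+$ can be lowered. A uniform medium attains the first. For the second, take $A\ne1$, units with $\ell=1$, and $w\propto e^{-\Lambda\min(y,1)}$, so that $\Lambda_+=\Lambda$. Solving for $\phi$ gives
\begin{equation*}
F=e^{-\Lambda/2}\Big[\cosh\mu+\frac{k+\Lambda/2}{\mu}\sinh\mu\Big],
\end{equation*}
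with $\mu=\sqrt{\Lambda^2/4+s}$. Since $0\le\mu-\Lambda/2\le\min(k,s/\Lambda)$, we have $F\le e^{s/\Lambda}(1+2k/\Lambda)$. Therefore
\begin{equation*}
\frac{\mathcal{E}}{\Lambda}\ge\int_0^\infty\frac{e^{-z}\,dz}{1+2\sqrt{z/\Lambda}}\to1\qquad(\Lambda\to\infty).
\end{equation*}
The exponent in the lower bound is optimal too. If $w=1$ for $y<\ell$ and $w=e^{\Lambda_-}$ beyond, then $F\ge e^{\Lambda_-}\sinh k\ell$, whence $\mathcal{E}\le\pi^2e^{-\Lambda_-}/(2\ell^2)$.

The function $-\ln w$ acts as a potential, and the linear growth with $\Lambda_+$ parallels the speed-up of the MFPT by potential shaping~\cite{Chupeau}. Order-independent quantities of the same form as $\ell$ and $\ell_*$ also appear in a recent study of positive transfer matrices~\cite{Limits}.

\section{Random search in rearranged media}\label{sec:order}

From now on $A\ne1$. We fix the distribution of values of $D$ in $(0,x_0)$ and vary their order. Since $dy=D^{-1/2}dx$, this leaves $\ell$ unchanged, and is the same as rearranging $w$ in $(0,\ell)$. Unless stated otherwise, the exterior $x>x_0$ has a uniform diffusivity $D_e$. Then
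\begin{equation}
u_R(\ell)=1,\qquad v_R(\ell)=w_e\equiv D_e^{(1-A)/2}.
\end{equation}
A reflecting wall at $x_0$ is included by setting $w_e=0$.

We call a profile a \emph{valley} if, for some $y_*\in[0,\ell]$, $w$ is nonincreasing on $(0,y_*)$, and is nondecreasing and at most $w_e$ on $(y_*,\ell)$. In terms of $D$, this is a valley for $A<1$ and a hill for $A>1$. We call a profile \emph{layered} if it consists of finitely many uniform layers, with distinct values $w_1>\dots>w_p$. We argue first for layered profiles, and pass to general ones in Appendix~\ref{app:limit}.

\subsection{Transfer of a layer}

Fix a level $\lambda>0$. For both the left and the right solution, let
\begin{equation}
\sigma=v+\lambda u>0,\qquad \xi=v-\lambda u .
\end{equation}
With $C=\frac12(\lambda/w+w/\lambda)$ and $S=\frac12(\lambda/w-w/\lambda)$, Eq.~(\ref{eq:L}) becomes
\begin{equation}\label{eq:wave}
\sigma_L'=k(C\sigma_L+S\xi_L),\quad \xi_L'=-k(S\sigma_L+C\xi_L).
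\end{equation}
The right solution obeys the same equations with $y\to-y$, and
\begin{equation}\label{eq:Fwave}
2\lambda F=\sigma_L\sigma_R-\xi_L\xi_R .
\end{equation}
Integrating $\xi_L'+kC\xi_L=-kS\sigma_L$ and its mirror image gives three sign rules:
\begin{itemize}
\item[(i)] $\xi_L(y)>0$ if $w\ge\lambda$ on $(0,y)$;
\item[(ii)] $\xi_R(y)\ge0$ if $w\ge\lambda$ on $(y,\ell)$ and $w_e\ge\lambda$;
\item[(iii)] $\xi_R(y)\le0$ if $w\le\lambda$ on $(y,\ell)$ and $w_e\le\lambda$.
\end{itemize}

Inserting at $y$ a layer of level $\lambda$ and width $\epsilon$ multiplies the two products in Eq.~(\ref{eq:Fwave}) by $e^{k\epsilon}$ and $e^{-k\epsilon}$, respectively. Thus
\begin{equation}\label{eq:rate}
\frac{\partial F}{\partial\epsilon}=k\Big(F+\frac{E(y)}{\lambda}\Big),\qquad E=\xi_L\xi_R ,
\end{equation}
where $E$ is constant across the layer. Transferring material of level $\lambda$ to a place with smaller $E$ therefore increases $\widetilde\wp$.

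To compare places, take $y_1<y_2<y_3$ and let
\begin{equation}
m_1=\int_{y_1}^{y_2}S\,dy,\qquad m_2=\int_{y_2}^{y_3}S\,dy .
\end{equation}
Suppose that $w\le\lambda$ on $(y_1,y_2)$, $m_1>0$ and $\xi_L(y_1)>0$. In Appendix~\ref{app:block} we prove that
\begin{equation}\label{eq:key}
\frac{E(y_2)-E(y_1)}{km_1}>\big[\xi_L^+\sigma_R-\sigma_L\xi_R^+\big]_{y_2},
\end{equation}
where $\xi^+=\max(\xi,0)$. In particular,
\begin{equation}\label{eq:one}
E(y_2)>E(y_1)\quad\text{if }\xi_R(y_2)\le0 .
\end{equation}
Suppose instead that, in addition, $w\le\lambda$ on $(y_2,y_3)$, $m_2>0$ and $\xi_R(y_3)\ge0$. The mirror image of Eq.~(\ref{eq:key}), without strictness, bounds $[E(y_2)-E(y_3)]/(km_2)$ from below by minus the same bracket. Adding the two inequalities, we get
\begin{equation}\label{eq:two}
E(y_2)>\frac{m_2E(y_1)+m_1E(y_3)}{m_1+m_2}.
\end{equation}
The essential point is that the weights $m_1$ and $m_2$ do not depend on $s$.

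\subsection{Optimal shape}

We now sort a layered profile, treating the levels $\lambda=w_1,\dots,w_{p-1}$ in turn. Assume that the levels already treated lie outside an interval that contains all the others. Assume also that they decrease on its left, and that they increase and are below $w_e$ on its right. Let $(y_1,y_3)$ be the smallest interval containing the set $\{w<\lambda\}$. By rule (i), $\xi_L(y_1)>0$. There are two cases.

If $\lambda\ge w_e$, no treated level lies on the right, so $w\le\lambda$ on $(y_1,\ell)$ and rule (iii) applies. We take each layer of level $\lambda$ to the right of $y_1$ and transfer it continuously to $y_1$. By Eqs.~(\ref{eq:rate}) and (\ref{eq:one}), $F$ decreases strictly along the way.

If $\lambda<w_e$, rule (ii) gives $\xi_R(y_3)\ge0$. We take each layer of level $\lambda$ inside $(y_1,y_3)$, with $y_2$ a point in it, and drain it continuously. A fraction $m_2/(m_1+m_2)$ goes to $y_1$, and the rest to $y_3$. The weights stay fixed, because $S=0$ at level $\lambda$, and the hypotheses of Eq.~(\ref{eq:two}) hold throughout. Again $F$ decreases strictly.

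In both cases the assumption is restored for the next level, and we end with a valley. No step depends on $s$. Together with Appendix~\ref{app:limit}, this proves the following.

\medskip
\noindent\textbf{Result 2.} \emph{Every profile has a rearrangement that is a valley and whose FPTD $\wp_{\rm val}$ satisfies}
\begin{equation}\label{eq:dom}
\widetilde\wp_{\rm val}(s)\ge\widetilde\wp(s)\quad\text{for all }s>0 .
\end{equation}
\emph{The inequality is strict for a layered profile that is not a valley. The maximum of $\mathcal{E}$ over all rearrangements exists and is attained by a valley.}
\medskip

The same rearrangement improves every negative moment, since $\langle t^{-q}\rangle=\Gamma(q)^{-1}\int_0^\infty s^{q-1}\widetilde\wp\,ds$ for $q>0$. It also improves the search at every rate of resetting or mortality.

\subsection{Optimal profile for a given rate}

It remains to decide how the values are shared between the two slopes. Let $w^\downarrow$ be the nonincreasing rearrangement, and $Z^\downarrow$ its left impedance. Rule (i) with $\lambda=w^\downarrow(y)$ gives $Z^\downarrow(y)>w^\downarrow(y)$. By Eq.~(\ref{eq:ric}), $Z^\downarrow$ therefore decreases strictly, starting from $+\infty$. We define $y_s$ by the matching condition
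\begin{equation}\label{eq:match}
Z^\downarrow(y_s)=w_e ,
\end{equation}
and set $y_s=\ell$ if there is no solution in $(0,\ell]$. With $c_s=(\ell+y_s)/2$, the \emph{folded} profile is
\begin{equation}\label{eq:fold}
w_s(y)=\begin{cases}
w^\downarrow(y),&0<y<y_s,\\
w^\downarrow\big(\ell-2|y-c_s|\big),&y_s<y<\ell .
\end{cases}
\end{equation}
It follows the monotonic order up to $y_s$, and places the remaining values symmetrically about $c_s$. In Appendices~\ref{app:fold} and \ref{app:limit} we prove the following.

\medskip
\noindent\textbf{Result 3.} \emph{For each $s>0$, the folded profile maximizes $\widetilde\wp(s)$ over all rearrangements. For a layered medium it is the only layered maximizer.}
\medskip

At fixed $s$ the exterior enters only through $Z_R(\ell)$. Result~3 thus holds for any exterior, with $Z_R(\ell)$ in place of $w_e$. It gives the ordering with the shortest mean search time under resetting at rate $s$. Integrating the maximal value of $\widetilde\wp(s)$ over $s$ also bounds $\mathcal{E}$ in terms of the distribution of values and the exterior alone.

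Since $Z^\downarrow>w^\downarrow$, the fold contains only values below $w_e$, and folding a constant does nothing. Hence \emph{if $w$ takes at most one value below $w_e$, the monotonic profile $w^\downarrow$ is optimal for all $s$, and maximizes $\mathcal{E}$}. This means $D$ decreasing away from the target for $A<1$, and increasing for $A>1$. A wall at $x_0$ always falls in this case.

For layered media, this condition is also necessary for $w^\downarrow$ to be optimal at all $s$. At depth $\epsilon$ in the layer $w_{p-1}$, Eq.~(\ref{eq:ric}) gives $Z^\downarrow\le w_{p-1}\coth k\epsilon$. If $w_{p-1}<w_e$, then for large $s$ the fold includes part of this layer, and $w_s\ne w^\downarrow$.

\subsection{Localized heterogeneity}

Consider the example of Ref.~\cite{dosSantos}. The background is $D_e=D_0$, and $(0,x_0)$ contains two regions with diffusivities $D_0(1\pm h)$, each of total length $fx_0/2$, where $0<h<1$ and $0<f\le1$. Here $w_1>w_2=w_e>w_3$, so only one value lies below $w_e$. Among all placements and fragmentations, the best has $w_1$ against the target and $w_3$ against the starting point.

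Let $\ell_j$ be the width of level $w_j$ in the variable $y$. With $\lambda=w_e$ we have $F=\sigma_L(\ell)$, and Eq.~(\ref{eq:wave}) yields
\begin{align}
F={}&e^{k\ell_2}\,G_+\,(\cosh k\ell_3+C_3\sinh k\ell_3)\nonumber\\
&+e^{-k\ell_2}\,G_-\,S_3\sinh k\ell_3 .
\end{align}
Here $G_\pm=\cosh k\ell_1\pm(w_e/w_1)\sinh k\ell_1$, and $C_3,S_3$ are the values of $C,S$ at $w_3$. The largest attainable efficiency is exactly $\mathcal{E}_{\max}=\int_0^\infty2k\,dk/F$. Expanding in $h$, with $\ln(w_{1,3}/w_e)=\pm|1-A|h/2+O(h^2)$, we find
\begin{align}
\frac{\mathcal{E}_{\max}}{\mathcal{E}_H}={}&1+\frac{|1-A|h}{4}\Big[\frac{10}9-\frac1{(1+f)^2}-\frac1{(3-f)^2}\Big]\nonumber\\
&+O(h^2).
\end{align}
The bracket is positive for $0<f\le1$. Stratonovich's is therefore the only prescription for which $\mathcal{E}\le\mathcal{E}_H$ always holds.

If only the levels $w_1>w_e$ and $w_e$ are present, then $F=e^{k\ell_2}G_+$. A geometric series in $\rho=(w_1-w_e)/(w_1+w_e)$ gives
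\begin{equation}
\mathcal{E}_{\max}=2(1+\rho)\sum_{n\ge0}\frac{(-\rho)^n}{(\ell+2n\ell_1)^2}.
\end{equation}

\subsection{Oscillating diffusivity}

The profiles $D=D_0[1+d\cos(n\pi x/x_0)]$, with fixed $|d|<1$ and $n=1,2,\dots$, are rearrangements of one another on $(0,x_0)$. When they extend over the half-line, Eq.~(\ref{eq:log}) gives, for all $n$,
\begin{equation}
\mathcal{E}\le\mathcal{E}_S\Big[1+\frac{|1-A|}{4}\ln\frac{1+|d|}{1-|d|}\Big].
\end{equation}
With a wall at $x_0$, the setting of Ref.~\cite{Menon23}, Result~3 shows that the profile with $n=1$ and $(1-A)d>0$ is optimal among all these profiles and all their shuffles.

\subsection{Comparison with the monotonic ordering}

The power-law results of Ref.~\cite{dosSantos} and the optimum of Ref.~\cite{Menon26} might suggest that $w^\downarrow$ always maximizes $\mathcal{E}$. This is false. Take a medium of level $w_1$ with one thin layer of level $w_2<w_1$, width $\epsilon$ and center $c$, and let $z=w_e/w_1>1$. In the monotonic order the thin layer ends at $\ell$. There, Eq.~(\ref{eq:force}) gives
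\begin{align*}
-\frac{\partial F}{\partial c}={}&k\,\frac{w_1^2-w_2^2}{w_1w_2}\,\sinh k\epsilon\\
&\times[\cosh k(\ell-\epsilon)-z\sinh k(\ell-\epsilon)] .
\end{align*}
Since $F\ge\cosh k(c-\epsilon/2)$, we may differentiate Eq.~(\ref{eq:eff}) under the integral and let $\epsilon\to0$. Then $\epsilon^{-1}\partial\mathcal{E}/\partial c$ tends to a positive multiple of
\begin{align*}
&\int_0^\infty\kappa^3\,\frac{e^{-3\kappa}-\rho e^{-\kappa}}{(1-\rho e^{-2\kappa})^2}\,\frac{d\kappa}{6}\\
&\quad=\frac1{81}-\sum_{n\ge1}\rho^n\Big[\frac{n}{(2n-1)^4}-\frac{n+1}{(2n+3)^4}\Big],
\end{align*}
where $\kappa=k\ell$ and now $\rho=(z-1)/(z+1)$. All the brackets are positive, and the first equals $623/625$. The expression is thus negative for $\rho\ge1/80$, that is, for $z\ge81/79$. A sufficiently thin layer then gives a higher efficiency when moved away from the starting point. For $A=0$ or $2$, a mismatch of $6\%$ between the interior and exterior diffusivities, in the direction $w_e>w_1$, is enough.

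\section{Final remarks}\label{sec:final}

We have extended the Stratonovich formula for the search efficiency to a pair of bounds valid for every prescription. They show that the noise-induced drift can raise the efficiency by at most a factor logarithmic in the diffusivity contrast, and that this growth is attained.

For $A\ne1$, invariance under shuffling is replaced by an ordering principle. Values of $D^{(1-A)/2}$ above the exterior level belong next to the target, in decreasing order, and the lower ones belong in a single valley. For a given rate of mortality or resetting, the valley is fixed by the matching condition~(\ref{eq:match}).

For $\mathcal{E}$ itself, the optimum is explicit when at most one value lies below the exterior level. Otherwise we have proved that a valley is optimal, but we have no closed formula for how the low values are shared between its slopes. For layered media this leaves one unknown per level. It would also be interesting to find the worst ordering, and to know whether the monotonic profile, when optimal for all $s$, minimizes the survival probability at every time.

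\appendix

\section{Proof of Eq.~(\ref{eq:key})}\label{app:block}

Consider a block $(a,b)$ where $w\le\lambda$, so that $C>S\ge0$, and let $m=\int_a^bS\,dy$. The propagator of Eq.~(\ref{eq:wave}) has the form
\begin{equation}
\begin{pmatrix}\sigma_L\\ \xi_L\end{pmatrix}_{\!b}
=\begin{pmatrix}\alpha&\gamma\\-\beta&\delta\end{pmatrix}
\begin{pmatrix}\sigma_L\\ \xi_L\end{pmatrix}_{\!a}.
\end{equation}
Since $\sigma_L\sigma_R-\xi_L\xi_R$ is constant for any pair of solutions,
\begin{equation}
\begin{pmatrix}\sigma_R\\ \xi_R\end{pmatrix}_{\!a}
=\begin{pmatrix}\alpha&\beta\\-\gamma&\delta\end{pmatrix}
\begin{pmatrix}\sigma_R\\ \xi_R\end{pmatrix}_{\!b}.
\end{equation}
Reversing the block therefore exchanges $\beta$ and $\gamma$. These two relations also give
\begin{equation}\label{eq:dE}
E(b)-E(a)=\gamma\,\xi_L(a)\sigma_R(b)-\beta\,\sigma_L(a)\xi_R(b).
\end{equation}

As functions of $b$, the entries start from $\alpha=\delta=1$, $\beta=\gamma=0$, and satisfy
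\begin{align*}
\alpha'&=k(C\alpha-S\beta),&\gamma'&=k(C\gamma+S\delta),\\
\beta'&=k(S\alpha-C\beta),&\delta'&=-k(S\gamma+C\delta).
\end{align*}
The column $(\alpha,-\beta)$ comes from a solution with $u,v>0$. Hence $|\beta|<\alpha$, and $\alpha$ increases. From $\beta'+kC\beta=kS\alpha$ we get $\beta\ge0$, strictly if $m>0$, and then $\beta\le km\alpha$. By reversal, $\gamma\ge0$, strictly if $m>0$. Finally, $\Delta=\gamma-km\delta$ vanishes at $b=a$ and obeys
\begin{equation*}
\Delta'+kC\Delta=k\gamma\,(2C+kmS)\ge0 ,
\end{equation*}
so that $\gamma\ge km\delta$.

Now let $m>0$ and $\xi_L(a)\ge0$. These bounds give
\begin{gather*}
km\,\xi_L(b)<km\delta\,\xi_L(a)\le\gamma\,\xi_L(a),\\
0<\beta\,\sigma_L(a)\le km\alpha\,\sigma_L(a)\le km\,\sigma_L(b).
\end{gather*}
The first line implies $\gamma\xi_L(a)\ge km\,\xi_L^+(b)$, strictly if $\xi_L(a)>0$. The second implies $\beta\sigma_L(a)\xi_R(b)\le km\,\sigma_L(b)\xi_R^+(b)$. Substitution in Eq.~(\ref{eq:dE}) proves Eq.~(\ref{eq:key}), as well as its nonstrict version for $\xi_L(a)=0$. Exchanging left and right gives the mirror inequality.

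\section{Position of the fold}\label{app:fold}

We prove Result~3 for layered media, by a one-dimensional form of the method of moving planes~\cite{Serrin}. By Result~2, it suffices to consider profiles for which each set $H_j=\{w<w_j\}$, $1\le j<p$, is an interval $(a_j,b_j)$. These intervals are nested inside $H_0=(0,\ell)$ and have fixed half-widths $r_j$. Their centers $c_j$ range over a compact set on which $F$ is smooth, so a minimizer exists.

For $c=c_j$ and $0\le r\le\bar r\equiv\min(c,\ell-c)$, let $T(r)$ be the matrix that maps $(u_R,v_R)^{\top}$ at $c+r$ to its value at $c-r$. Its entries are positive for $r>0$. With $w_\pm=w(c\pm r)$,
\begin{equation*}
T'=k\,(B_{w_-}T+TB_{w_+}),\qquad B_w=\begin{pmatrix}0&1/w\\ w&0\end{pmatrix}.
\end{equation*}
In the next formulas, left functions are evaluated at $c-r$ and right functions at $c+r$, so that $F=(v_L,u_L)\,T\,(u_R,v_R)^{\top}$. Define
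\begin{equation*}
J=v_Lu_R-u_Lv_R,\qquad K=T_{22}-T_{11}.
\end{equation*}
Differentiation gives
\begin{align}
J'&=-k(w_--w_+)\Big(u_Lu_R+\frac{v_Lv_R}{w_-w_+}\Big),\label{eq:J}\\
K'&=k(w_--w_+)\Big(T_{12}+\frac{T_{21}}{w_-w_+}\Big),\label{eq:K}
\end{align}
with $K(0)=0$. At the other end, $J(\bar r)=u_R(2c)>0$ if $c\le\ell/2$, while
\begin{equation}\label{eq:Jend}
J(\bar r)=\big[u_L\,(Z_L-w_e)\big]_{y=2c-\ell}\quad\text{if }c>\ell/2 .
\end{equation}

Shifting $H_j$ alone to the right replaces $w_{j+1}$ by $w_j$ at $a_j$, and does the opposite at $b_j$. This changes $T(r_j)$ at the rate $k[B_{w_j}-B_{w_{j+1}},T]$. Evaluating the commutator, with $\omega=w_jw_{j+1}$, we obtain
\begin{align}
-\frac{\partial F}{\partial c_j}={}&k(w_j-w_{j+1})\Big[\Big(T_{12}+\frac{T_{21}}{\omega}\Big)J\nonumber\\
&+\Big(u_Lu_R+\frac{v_Lv_R}{\omega}\Big)K\Big]_{r=r_j}.\label{eq:force}
\end{align}
Suppose that $w_-\ge w_+$ for almost all $r<\bar r$, and that $J(\bar r)>0$. Equations~(\ref{eq:J}) and (\ref{eq:K}) then give $J(r_j)>0$ and $K(r_j)\ge0$, so $\partial F/\partial c_j<0$. If both hypotheses are reversed, $\partial F/\partial c_j>0$.

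Now take a minimizer, and call $H_j$ \emph{free} if $b_j<\ell$.

\emph{No free interval has its center below $c_s$.} Otherwise, choose a free $H_j$ with the smallest center $c<c_s$. Each $H_i$ either ends at $\ell$ or has $c_i\ge c$. In both cases, $c-r\in H_i$ implies $c+r\in H_i$ for $r<\bar r$, so $w_-\ge w_+$.

We check that $J(\bar r)>0$, which is automatic for $c\le\ell/2$. For $c>\ell/2$, every free $H_i$ has $a_i=2c_i-b_i>2c-\ell$, and its counterpart in $w^\downarrow$ begins farther to the right. The other intervals coincide with their counterparts. Hence $w=w^\downarrow$ on $(0,2c-\ell)$. Since $2c-\ell<y_s$, Eq.~(\ref{eq:Jend}) gives $J(\bar r)>0$.

A small shift of $H_j$ to the right thus lowers $F$. It preserves the nesting, because $b_{j-1}=b_j$ or $a_{j+1}=a_j$ would make a neighboring interval free, with a smaller center. This contradicts minimality.

If $y_s=\ell$, no interval is free and the minimizer is $w^\downarrow$. If $y_s<\ell$, the same comparison of endpoints shows that $w=w^\downarrow$ on $(0,y_s)$, so that $Z_L(y_s)=w_e$.

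\emph{No interval has its center above $c_s$.} Otherwise, choose $H_j$ with the largest center $c>c_s$. Then $w_-\le w_+$. The profile is nonincreasing up to $a_j\ge2c-\ell>y_s$, so $Z_L$ decreases strictly there. Thus $Z_L(2c-\ell)<w_e$ and $J(\bar r)<0$. A small shift of $H_j$ to the left lowers $F$. It preserves the nesting, because $a_{j-1}=a_j$ or $b_{j+1}=b_j$ would produce a larger center. This is again a contradiction.

It follows that $c_j=\min(\ell-r_j,c_s)$ for every $j$, which is the profile~(\ref{eq:fold}). Uniqueness among all layered profiles follows from the strict inequality in Result~2.

\section{General profiles}\label{app:limit}

Given $w$, choose layered profiles $w_n$, with the same upper and lower bounds, such that $w_n\to w$ in $L^1(0,\ell)$. By Gronwall's inequality, the solutions of Eq.~(\ref{eq:L}), and hence $F=v_L(\ell)+w_eu_L(\ell)$, are continuous under such convergence at each $s$.

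The valleys obtained from the $w_n$ have uniformly bounded variation. By Helly's theorem, a subsequence converges pointwise and in $L^1$, and we may assume that the turning points converge too. The limit is a valley with the same distribution of values as $w$. The subsequence does not depend on $s$, so Eq.~(\ref{eq:dom}) passes to the limit.

For Result~3, we use that $w_n^\downarrow\to w^\downarrow$ in $L^1$. The corresponding impedances converge pointwise, and $Z^\downarrow$ is continuous and strictly decreasing. The matching points therefore converge to $y_s$, and the folded profiles converge to $w_s$ in $L^1$. The inequality of Result~3 passes to the limit for every rearrangement of $w$.

Finally, take a sequence of rearrangements along which $\mathcal{E}$ tends to its supremum. By Eq.~(\ref{eq:dom}) we may assume that they are valleys, and extract a convergent subsequence as above. For $w_e>0$, Eq.~(\ref{eq:IG}) is an integrable bound common to all of them, so the limit maximizes $\mathcal{E}$ by dominated convergence. For $w_e=0$, the maximizer is $w^\downarrow$, by Result~3.

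\end{document}
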